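\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbf Z}
\newcommand\N{\mathbf N}
\newcommand\R{\mathbf R}
\newcommand\Q{\mathbf Q}
\newcommand\F{\mathbf F}
\newcommand\ve[1]{\boldsymbol{#1}}
\newcommand\sharpP{\#\mathrm P}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Counting functions at random parameters]
{Parametric counting functions are hard to evaluate at random parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In fixed dimension, Barvinok's method gives an efficient formula for a
  parametric counting function on each of its chambers.  We prove that in
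  varying dimension the difficulty of counting is not confined to exceptional
  parameters.  It is $\sharpP$-hard, under randomized reductions, to count
  the $n\times n$ contingency tables with uniformly random $5n$-bit margins,
  even if the answer has to be correct for only an inverse polynomial
  fraction of the margins.  The same holds for Kostka numbers and
  Littlewood--Richardson coefficients at uniformly random weights.  Moreover,
  the polynomial of every single chamber that satisfies a mild balance
  condition is $\sharpP$-hard to evaluate.  The reason is that all these
  polynomials agree with the counting function on a region around the origin
  that is large enough to encode permanents.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\Z^{m\times d}$ be a matrix of rank~$m$ for which all the polyhedra
$P_{\ve q}=\{\,\ve x\in\R^d: A\ve x=\ve q,\ \ve x\ge\ve0\,\}$ are bounded.
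The counting function of this parametric polytope is the \emph{vector
partition function}
\begin{equation}
  \label{eq:vpf}
  c_A(\ve q)=\#\bigl(P_{\ve q}\cap\Z^d\bigr),\qquad \ve q\in\Z^m .
\end{equation}
In varying dimension its evaluation is $\sharpP$-hard.  This worst-case
statement leaves room for the two things that one would want most in practice:
an algorithm that is efficient for \emph{most} parameters, or an efficient
formula for the \emph{one} chamber in which the parameters of an application
lie.  We rule out both, under standard complexity assumptions, for three
classical counting functions.  We begin with the background.

\subsection{Chambers and rational generating functions}

The parameter space decomposes into polyhedral cones, the \emph{chambers}, on
each of which $c_A$ is a quasipolynomial.  If $A$ is totally unimodular, then
$c_A$ is a polynomial on each chamber~\cite{DM,Sturmfels}.  Brion's
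Theorem~\cite{Brion} expresses it as a sum over the vertices of~$P_{\ve q}$,
and this leads to an algorithm.

\begin{theorem}[Barvinok~\cite{Barvinok}]
  For every fixed~$d$, the number $c_A(\ve q)$ can be computed from $A$
  and~$\ve q$ in polynomial time.
\end{theorem}

Barvinok and Pommersheim~\cite{BP} gave a version that produces a formula
valid on a whole chamber.  K\"oppe and Verdoolaege~\cite{KV} made it practical
in the primal space by means of half-open decompositions.  They also obtained
a representation of polynomial size when the dimension of the polytopes is
fixed and the number of parameters varies.  Here we let both of them vary.

\subsection{Contingency tables and multiplicities}
\label{s:families}

Much of the computational work on parametric counting concerns the following
three functions; see, for instance, \cite{Mount,BDV,DLM}.  Each depends on an
integer~$n$.  We fix coordinates that identify its parameter space
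with~$\R^m$, where $m\le 3n$.

A \emph{weight} is a vector in~$\R^n$ with coordinate sum zero; any other
vector, such as a partition, stands for its orthogonal projection.  A weight
is \emph{dominant} if its entries are weakly decreasing.  The \emph{root
lattice} consists of the weights in~$\Z^n$.

\begin{itemize}
\item[($T$)] $T(\ve r,\ve s)$ is the number of \emph{contingency tables},
  i.e., of matrices in $\N^{n\times n}$ with row sums~$\ve r$ and column
  sums~$\ve s$.  The \emph{margins} $\ve r$ and~$\ve s$ have the same
  \emph{total}, and the coordinates are $r_1,\dots,r_n,s_1,\dots,s_{n-1}$.
  We use the same notation for tables of other formats.
\item[($K$)] The \emph{Kostka number} $K(\lambda,\mu)$ is the multiplicity of
  the weight~$\mu$ in the irreducible representation~$V_\lambda$
  of~$\mathfrak{sl}_n$.  The coordinates are $\lambda_i-\lambda_{i+1}$ and
  $\mu_i-\mu_n$ for $i<n$.
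\item[($L$)] The \emph{Littlewood--Richardson coefficient}
  $L(\lambda,\mu,\nu)$ is the multiplicity of~$V_\nu$ in
  $V_\lambda\otimes V_\mu$.  The coordinates are $\lambda_i-\lambda_{i+1}$,
  $\mu_i-\mu_{i+1}$, and $\nu_i-\nu_{i+1}$ for $i<n$.
\end{itemize}

These functions count the integer points of transportation polytopes,
Gelfand--Tsetlin polytopes, and hive polytopes.  We call a parameter
\emph{admissible} if its coordinates are integers and, in the respective case,
\begin{itemize}
\item[($T$)] all margins are non-negative;
\item[($K$)] $\lambda$ is dominant and $\lambda-\mu$ is in the root lattice;
\item[($L$)] $\lambda,\mu,\nu$ are dominant and $\lambda+\mu-\nu$ is in the
  root lattice.
\end{itemize}
By a \emph{random parameter} we mean a uniformly distributed element of the
set~$\Omega_{n,\ell}$ of admissible parameters whose coordinates lie in
$\{0,\dots,2^\ell-1\}$.  For tables we require this of~$s_n$ as well.

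Dyer, Kannan, and Mount~\cite{DKM} proved that $T$ is $\sharpP$-hard for
binary input, and Narayanan~\cite{Narayanan} transferred this to $K$ and~$L$.
Hardness for unary input was established only recently~\cite{Unary}.  These
are worst-case results, and the instances behind them (tables with two rows,
or with very small margins) form a negligible part of~$\Omega_{n,\ell}$.
On the positive side, $T$ has a fully polynomial randomized approximation
scheme; see~\cite{DKM} for large margins and~\cite{OpenAI} for all margins.
There are also whole chambers on which exact counting is trivial.

\begin{example}
  \label{ex:easy}
  Suppose that every column sum exceeds $r_1+\dots+r_{n-1}$.  Then the first
  $n-1$ rows can be filled independently, and they determine the last one.
  Thus
  \[
    T(\ve r,\ve s)=\prod_{i=1}^{n-1}\binom{r_i+n-1}{n-1}.
  \]
\end{example}

\subsection{Reductions from the worst case to the average case}

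Lipton~\cite{Lipton} observed that the permanent over a large finite field is
as hard on random matrices as on arbitrary ones, because a polynomial of low
degree can be interpolated along a random line through any given point.  Cai,
Pavan, and Sivakumar~\cite{CPS} lowered the required success probability to an
inverse polynomial, and Sudan, Trevisan, and Vadhan~\cite{STV} gave a decoding
algorithm for arbitrary polynomials of low degree.  The same principle
underlies hardness results for random spin glasses~\cite{GK} and for clique
counts in random hypergraphs~\cite{BBB}.

The principle does not apply directly to our functions, since they are only
\emph{piecewise} polynomial.  A segment from a random parameter to a given one
can cross exponentially many walls.  Interpolation near a random parameter
recovers only the polynomial of a random chamber, and nothing in the
worst-case results says that this polynomial is difficult.

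\subsection{The contribution of this paper}

We show that exact counting at random parameters is as hard as any problem
in~$\sharpP$.

\begin{theorem}
  \label{th:main}
  Let $F\in\{T,K,L\}$.  There are a constant~$C$ and a randomized oracle
  algorithm with the following property.  Let $M$ be a $0/1$ matrix of order
  $h\ge2$, and let
  \[
    n\ge h^C,\qquad \ell\ge5n,\qquad \delta\ge2^{-\sqrt n}.
  \]
  Suppose that the oracle, which may itself be randomized, returns $F(\ve q)$
  with probability at least~$\delta$ for a uniformly random
  $\ve q\in\Omega_{n,\ell}$.  Then, given $M$, $n$, $\ell$, and~$\delta$, the
  algorithm outputs $\per M$ with probability at least $1-2^{-n}$, in time
  polynomial in $n$, $\ell$, and~$1/\delta$.
\end{theorem}

The permanent is $\sharpP$-complete~\cite{Valiant}.  Hence, unless
$\mathrm P^{\sharpP}=\mathrm{BPP}$, no randomized polynomial-time algorithm
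computes $T$, $K$, or~$L$ on a fraction $n^{-O(1)}$ of~$\Omega_{n,5n}$ for all
large~$n$.  We know of no earlier average-case hardness result for these
functions.

Our second result concerns individual chambers.  In Section~\ref{s:chambers}
we define \emph{spread} chambers.  For tables, these are the chambers that
contain a point all of whose margins are positive and smaller than a fraction
$1/\lceil n^{2/3}\rceil$ of the total.  A random parameter lies in a spread
chamber with probability $1-e^{-\Omega(n)}$, and Example~\ref{ex:easy} shows
that some condition of this kind is necessary.

\begin{theorem}
  \label{th:every-chamber}
  Let $F\in\{T,K,L\}$, and for every large~$n$ let $Q_n$ be an arbitrary
  spread chamber.  Suppose that there are Boolean circuits, of size polynomial
  in $n$ and~$\ell$, that compute $F(\ve q)$ for all admissible $\ve q\in Q_n$
  with $\ell$-bit coordinates.  Then
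  $\mathrm P^{\sharpP}\subseteq\mathrm{P/poly}$.
\end{theorem}

Unless this collapse occurs, no spread chambers have representations of
polynomial size that can be evaluated in polynomial time.  It does not matter
what form the representations take or how long it takes to find them.

Both theorems rest on one geometric fact (Section~\ref{s:origin}).  The
polynomial of a chamber is known to remain valid on a certain enlargement of
the chamber (Section~\ref{s:facets}).  We show that for a spread chamber,
however thin, this enlargement contains a region of polynomial size at the
origin, where all the chambers meet.  This region is large enough to encode
permanents (Section~\ref{s:small}).  It is therefore enough to decode the
polynomial of one random chamber and to evaluate it \emph{outside} of that
chamber (Section~\ref{s:reduction}).

\section{Chamber polynomials outside of their chambers}

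\subsection{Moving the facets without moving the integer points}
\label{s:facets}

Let $A$ be as in~\eqref{eq:vpf}.  By a \emph{chamber of~$A$} we mean a
connected component of the complement in~$\R^m$ of all hyperplanes spanned by
columns of~$A$.  We include the components on which $P_{\ve q}$ is empty.

The following lemma is due to Dahmen and Micchelli~\cite{DM}; see Szenes and
Vergne~\cite{SV} for a general version.  We give a proof in the primal space.
As in~\cite{BS,Koeppe}, the idea is to displace a polyhedron without changing
its integer points.

\begin{lemma}
  \label{lemma:window}
  Let $A$ be totally unimodular and let $R$ be a chamber of~$A$.  There is a
  polynomial~$c_R$ of degree at most $d-m$ with rational coefficients such
  that $c_A(\ve q)=c_R(\ve q)$ whenever $\ve q\in\Z^m$ and
  \begin{equation}
    \label{eq:window}
    \ve q+A\ve y\in R\quad\text{for some $\ve y\in[0,1)^d$.}
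  \end{equation}
\end{lemma}

\begin{proof}
  Let $\mathcal B$ be the set of column bases~$B$ with
  $A_B^{-1}\ve\xi>\ve0$ for $\ve\xi\in R$.  No entry of $A_B^{-1}\ve\xi$
  vanishes on~$R$, so $\mathcal B$ does not depend on~$\ve\xi$.  Let
  $\ve v_B(\ve q)$ be the solution of $A\ve x=\ve q$ supported on~$B$.  For
  $j\notin B$, let $\ve u_{B,j}$ be the solution of $A\ve x=\ve0$ that is
  supported on $B\cup\{j\}$ and has $x_j=1$.  By total unimodularity, these
  vectors are integral.

  Suppose that \eqref{eq:window} holds.  Since $R$ is open, we can take
  $\ve y$ rational.  The polytope
  \[
    P=\{\,\ve x\in\R^d: A\ve x=\ve q,\ \ve x\ge-\ve y\,\}
     =P_{\ve q+A\ve y}-\ve y
  \]
  has the same integer points as~$P_{\ve q}$.  Its vertices, if there are any,
  correspond bijectively to the bases $B\in\mathcal B$.  The vertex cone
  for~$B$ is given by $A\ve x=\ve q$ and $x_j\ge-y_j$ for $j\notin B$, so its
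  set of integer points is $\ve v_B(\ve q)+\sum_{j\notin B}\N\,\ve u_{B,j}$.
  Brion's Theorem states that the generating function of a rational polytope
  is the sum of those of its vertex cones.  Thus
  \[
    \sum_{\ve x\in P_{\ve q}\cap\Z^d}\ve z^{\ve x}
    =\sum_{B\in\mathcal B}
      \frac{\ve z^{\ve v_B(\ve q)}}
           {\prod_{j\notin B}\bigl(1-\ve z^{\ve u_{B,j}}\bigr)} .
  \]
  Fix $\ve w\in\Q^d$ that is orthogonal to none of the~$\ve u_{B,j}$,
  substitute $z_i=e^{\tau w_i}$, and take the constant term of the Laurent
  expansion at $\tau=0$.  On the left we obtain~$c_A(\ve q)$.  On the right,
  each denominator vanishes to order $d-m$ and $\ve v_B(\ve q)$ is linear
  in~$\ve q$.  So we obtain a polynomial in~$\ve q$ of degree at most $d-m$,
  whose coefficients are rational and do not depend on~$\ve y$.
\end{proof}

\begin{example}
  For $A=(1,\dots,1)$ and $R=(0,\infty)$ we have
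  $c_R(q)=\binom{q+d-1}{d-1}$.  This is the correct count for all integers
  $q>-d$.  The more columns there are, the farther the polynomial reaches.
\end{example}

\subsection{The chambers of the three counting functions}
\label{s:chambers}

For a vector~$v$ and an index set~$I$ we write $v(I)=\sum_{i\in I}v_i$.  The
\emph{wall forms} are the following linear forms on the parameter space, where
$I,J,H\subseteq[n]=\{1,\dots,n\}$:
\begin{align*}
  (T)\quad& \ve r(I)-\ve s(J),
    && (I,J)\neq(\emptyset,\emptyset),\ ([n],[n]);\\
  (K)\quad& n\bigl(\lambda(I)-\mu(J)\bigr),
    && 0<|I|=|J|<n;\\
  (L)\quad& n\bigl(\lambda(I)+\mu(J)-\nu(H)\bigr),
    && 0<|I|=|J|=|H|<n.
\end{align*}
In each case there are at most $8^n$ wall forms.  They are non-zero, and in
the coordinates of Section~\ref{s:families} their coefficients are integers of
absolute value at most~$n^2$.  A \emph{chamber of~$F$} is a connected
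component of the set on which no wall form vanishes.  For $K$ and~$L$,
arrangements of this kind were used in~\cite{BGR,Rassart} to prove piecewise
polynomiality.

Let $\rho=\frac12\sum_{i<j}(\ve e_i-\ve e_j)$, so that $\rho_i-\rho_{i+1}=1$.
On weights we use the permutation-invariant norm
\[
  \|v\|=\max_i v_i-\min_i v_i .
\]
We define a shift~$\ve\sigma$ to be $\ve0$, $(\rho,0)$, or $(\rho,\rho,\rho)$
in the cases $T$, $K$, or~$L$.  All of its coordinates are $0$ or~$1$.

\begin{definition}
  \label{def:spread}
  A real parameter~$\ve\xi$ is \emph{spread} if, in the respective case,
  \begin{itemize}
  \item[($T$)] $\ve\xi=(\bar{\ve r},\bar{\ve s})$ has total~$S$, and all its
    margins lie strictly between $0$ and $S/\lceil n^{2/3}\rceil$;
  \item[($K$)] a positive multiple $(\bar\lambda,\bar\mu)$ of~$\ve\xi$
    satisfies $\|\bar\lambda-\rho\|<n/10$ and $\|\bar\mu\|<n/10$, and
    $\bar\lambda$ is strictly decreasing;
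  \item[($L$)] a positive multiple $(\bar\lambda,\bar\mu,\bar\nu)$ of~$\ve\xi$
    consists of strictly decreasing weights at distance less than $n/10$
    from~$\rho$.
  \end{itemize}
  A chamber is \emph{spread} if it contains a spread point.  An admissible
  parameter~$\ve q$ is \emph{small for~$\ve\xi$} if
  \begin{itemize}
  \item[($T$)] its total is at most $n^{1/4}$, and its margins vanish outside
    of the $\lfloor n^{1/4}\rfloor$ rows and the $\lfloor n^{1/4}\rfloor$
    columns in which the margins of~$\ve\xi$ are largest (ties are broken by
    index);
  \item[($K$, $L$)] each of its weights has norm at most $n/20$.
  \end{itemize}
\end{definition}

\subsection{Spread chambers are valid near the origin}
\label{s:origin}

\begin{theorem}
  \label{th:origin}
  Let $F\in\{T,K,L\}$, let $n$ be sufficiently large, and let $Q$ be a chamber
  of~$F$.  There is a polynomial~$F_Q$ of degree at most~$n^2$ with rational
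  coefficients such that $F(\ve q)=F_Q(\ve q)$ for every admissible~$\ve q$
  that satisfies one of the following conditions:
  \begin{enumerate}
  \item[(a)] $\ve q+\ve\sigma\in Q$;
  \item[(b)] $\ve q$ is small for a spread point $\ve\xi\in Q$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \emph{Case 1: Contingency tables.}  We have $T=c_A$, where $A$ is the
  vertex--edge incidence matrix of the complete bipartite graph with the row
  for~$s_n$ deleted.  This matrix is totally unimodular.  A set of $2n-2$
  independent columns is a spanning forest with two components, and it spans
  the hyperplane $\ve r(I)=\ve s(J)$ determined by either component.  Hence $Q$
  lies in a chamber~$R$ of~$A$, and we set $F_Q=c_R$.  Under condition~(a), we
  apply Lemma~\ref{lemma:window} with $\ve y=\ve0$.

  Under condition~(b), let $\ve q=(\ve r,\ve s)$ have total $N\le n^{1/4}$.
  Since $Q$ is a cone, we can scale $\ve\xi=(\bar{\ve r},\bar{\ve s})$ to have
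  the total $S=\frac12n^{4/3}$.  Then all its margins are less than
  $\frac12n^{2/3}$.  For large~$n$, the $\lfloor n^{1/4}\rfloor$-th largest
  entry of~$\bar{\ve r}$ is therefore at least
  \[
    \frac{S-\frac12n^{1/4}n^{2/3}}{n}\ge\frac{n^{1/3}}4\ge N .
  \]
  The same holds for~$\bar{\ve s}$.  It follows that $\ve r\le\bar{\ve r}$ and
  $\ve s\le\bar{\ve s}$.  We define
  \[
    y_{ij}=\frac{(\bar r_i-r_i)(\bar s_j-s_j)}{S-N}.
  \]
  The numerator is non-negative and less than $\frac14n^{4/3}=S/2\le S-N$.
  Thus $0\le y_{ij}<1$.  The margins of~$\ve y$ are $\bar{\ve r}-\ve r$ and
  $\bar{\ve s}-\ve s$, so $\ve q+A\ve y=\ve\xi\in R$, and
  Lemma~\ref{lemma:window} applies.\smallbreak

  \emph{Case 2: Littlewood--Richardson coefficients.}  Now let the columns
  of~$A$ be the vectors $\ve e_i-\ve e_j$ for $i<j$, written in the basis
  $\ve e_i-\ve e_{i+1}$ of the root lattice.  This matrix is totally
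  unimodular, and $c_A$ is Kostant's partition function.  The hyperplanes
  spanned by its columns are given by $\eta(H)=0$ for $0<|H|<n$.  Every
  weight~$u$ satisfies
  \[
    \rho+u=\sum_{i<j}\Bigl(\frac12+\frac{u_i-u_j}{n}\Bigr)(\ve e_i-\ve e_j).
  \]
  Consequently,
  \begin{equation}
    \label{eq:zonotope}
    \|u\|<n/2\quad\Longrightarrow\quad
    \rho+u=A\ve y\ \text{ for some $\ve y\in(0,1)^d$.}
  \end{equation}
  Steinberg's formula \cite[Section~24.4]{Humphreys} states that
  \[
    L(\lambda,\mu,\nu)=\sum_{v,w\in S_n}\operatorname{sgn}(vw)\,
      c_A(\kappa_{v,w}),
    \qquad
    \kappa_{v,w}=v(\lambda+\rho)+w(\mu+\rho)-\nu-2\rho .
  \]
  For admissible parameters, each $\kappa_{v,w}$ is in the root lattice.  For
  a point $(\bar\lambda,\bar\mu,\bar\nu)\in Q$, let
  $\eta_{v,w}=v\bar\lambda+w\bar\mu-\bar\nu$.  Each $n\,\eta_{v,w}(H)$ is the
  value of a wall form.  Hence $\eta_{v,w}$ lies in a chamber~$R_{v,w}$ of~$A$
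  that depends only on $Q$, $v$, and~$w$.  We set
  \[
    F_Q(\lambda,\mu,\nu)=\sum_{v,w\in S_n}\operatorname{sgn}(vw)\,
      c_{R_{v,w}}(\kappa_{v,w}).
  \]
  We have $\eta_{v,w}=\kappa_{v,w}+\rho+u_{v,w}$, where
  \[
    u_{v,w}=v(\bar\lambda-\rho-\lambda)+w(\bar\mu-\rho-\mu)
            -(\bar\nu-\rho-\nu).
  \]
  Under condition~(a), we take $(\bar\lambda,\bar\mu,\bar\nu)=\ve q+\ve\sigma$
  and obtain $u_{v,w}=0$.  Under condition~(b), we take the multiple
  of~$\ve\xi$ from Definition~\ref{def:spread} and obtain
  \[
    \|u_{v,w}\|<3\Bigl(\frac n{10}+\frac n{20}\Bigr)<\frac n2 .
  \]
  In both cases, \eqref{eq:zonotope} and Lemma~\ref{lemma:window} give
  $c_A(\kappa_{v,w})=c_{R_{v,w}}(\kappa_{v,w})$ for all $v$ and~$w$.
  \smallbreak

  \emph{Case 3: Kostka numbers.}  With the same matrix~$A$, Kostant's formula
  \cite[Section~24.2]{Humphreys} states that
  \[
    K(\lambda,\mu)=\sum_{w\in S_n}\operatorname{sgn}(w)\,c_A(\kappa_w),
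    \qquad \kappa_w=w(\lambda+\rho)-\mu-\rho .
  \]
  For $(\bar\lambda,\bar\mu)\in Q$, the weight $\eta_w=w\bar\lambda-\bar\mu$
  lies in a chamber~$R_w$ of~$A$ that depends only on $Q$ and~$w$.  We set
  $F_Q=\sum_w\operatorname{sgn}(w)\,c_{R_w}(\kappa_w)$.  Here
  $\eta_w=\kappa_w+\rho+u_w$ with
  \[
    u_w=w(\bar\lambda-\rho-\lambda)-(\bar\mu-\mu).
  \]
  The same choices as in Case~2 give $u_w=0$ or $\|u_w\|<3n/10$, and we
  conclude as before.
\end{proof}

\begin{remark}
  The polynomials~$F_Q$ depend on the signs of exponentially many wall forms.
  Theorem~\ref{th:origin} says that this dependence disappears at small
  parameters.  There is a related phenomenon in geometric invariant theory,
  where the removal of unstable strata does not affect invariant cohomology in
  a range of weights~\cite{Teleman}.
\end{remark}

\subsection{Permanents from small parameters}
\label{s:small}

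The two lemmas of this subsection say that small parameters are hard in the
worst case.  This is known~\cite{Unary}.  We include short proofs, in the form
that we need, to keep the reduction self-contained.

\begin{lemma}
  \label{lemma:embed}
  Let $F\in\{T,K,L\}$, let $n$ be sufficiently large, and let $\ve\xi$ be an
  integer parameter.  Given margins $\ve r\in\Z_{>0}^k$ and
  $\ve s\in\Z_{>0}^{k'}$ with total $N\le n^{1/4}$, we can compute in
  polynomial time a parameter~$\ve q$ that is small for~$\ve\xi$ and satisfies
  $F(\ve q)=T(\ve r,\ve s)$.
\end{lemma}

\begin{proof}
  We have $k,k'\le N$.  For $F=T$, we place the given margins in the rows and
  columns where $\ve\xi$ is largest, and set the other margins to zero.

  For the other cases we use standard identities for Schur polynomials
  \cite[Chapter~7]{Stanley}.  Let $\lambda=(N,\dots,N)$ have $k$~parts, and let
  \[
    \beta=(N-r_1,\dots,N-r_k,\ s_1,\dots,s_{k'}),
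  \]
  both padded with zeros to length~$n$.  In variables $x_1,\dots,x_k$ and
  $y_1,\dots,y_{k'}$, we have
  \[
    s_\lambda(\ve x,\ve y)
    =\sum_{\alpha\subseteq\lambda}s_{\lambda/\alpha}(\ve x)\,s_\alpha(\ve y)
    =(x_1\cdots x_k)^N\sum_{\alpha\subseteq\lambda}
      s_\alpha(\ve x^{-1})\,s_\alpha(\ve y).
  \]
  By the Cauchy identity, the last sum agrees with
  $\prod_{i,j}(1-y_j/x_i)^{-1}$ in degree~$N$ in~$\ve y$.  Comparing
  coefficients gives $K(\lambda,\beta)=T(\ve r,\ve s)$.

  Next let $\mu_i=\sum_{j>i}\beta_j$ and $\nu_i=\sum_{j\ge i}\beta_j$.  The
  rows of the skew shape $\nu/\mu$ have lengths~$\beta_i$ and share no column.
  Hence $L(\lambda,\mu,\nu)=\langle s_\lambda,s_{\nu/\mu}\rangle
  =\langle s_\lambda,h_\beta\rangle=K(\lambda,\beta)$.  All entries of
  $\lambda$, $\beta$, $\mu$, and~$\nu$ lie between $0$ and
  $kN\le\sqrt n\le n/20$.
\end{proof}

\begin{lemma}
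  \label{lemma:permanent}
  The permanent of a $0/1$ matrix of order~$h$ can be computed in polynomial
  time from values $T(\ve r,\ve s)$ for positive margins with total~$h^{O(1)}$.
\end{lemma}

\begin{proof}
  For $\ve r\in\Z_{>0}^k$ and $\ve s\in\Z_{>0}^{k'}$ with total~$N$, let
  $B(\ve r,\ve s)$ be the number of ways to pack labeled items of sizes~$r_i$
  into labeled bins of capacities~$s_j$ so that every bin is exactly full.
  \smallbreak

  \emph{Step 1: From permanents to packings.}  We use a gadget of the kind
  familiar from~\cite{GJ}.  We can assume that the row sums~$d_u$ and the
  column sums~$d'_v$ of the given matrix~$M$ are positive.  For $u,v\in[h]$,
  let
  \[
    W=4(h+1)^2,\qquad a_u=10W+4u,\qquad b_v=14W+4(h+1)v .
  \]
  For row~$u$ we create one \emph{marked} item of size $a_u+1$ and $d_u-1$
  items of size~$a_u$.  For column~$v$ we create one marked item of size
  $b_v-1$ and $d'_v-1$ items of size~$b_v$.  For each entry $M_{uv}=1$ we
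  create a bin of capacity $a_u+b_v$.

  The row items, column items, and bins have sizes in $(10W,11W)$,
  $(14W,15W)$, and $(24W,25W)$, respectively.  So a full bin contains exactly
  one row item and one column item.  By reduction modulo~$4$, either both are
  marked or neither is.  By reduction modulo $4(h+1)$, the row item in the bin
  for $(u,v)$ belongs to~$u$, and then the column item belongs to~$v$.  The
  bins with marked items thus form a perfect matching, and
  \begin{equation}
    \label{eq:packing}
    B(\ve r,\ve s)=\per M\cdot\prod_u(d_u-1)!\,\prod_v(d'_v-1)!\,,
    \qquad N=O(h^4).
  \end{equation}

  \emph{Step 2: From packings to tables.}  Let $p>N$ be a prime, and let $T_p$
  be the number of tables whose margins are obtained by repeating every entry
  of $\ve r$ and~$\ve s$ exactly $p$~times.  We claim that $p^k$ divides~$T_p$
  and that
  \begin{equation}
    \label{eq:congruence}
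    r_1\cdots r_k\cdot T_p/p^k\equiv(-1)^kB(\ve r,\ve s)\pmod p .
  \end{equation}

  Such a table consists of $k\times k'$ blocks of format $p\times p$.  Its
  non-zero blocks define a bipartite graph on $V=[k]\sqcup[k']$.  For
  $U\subseteq V$, let $t(U)$ count the tables on the block rows and block
  columns in~$U$ that have the prescribed margins and a connected graph.  Then
  \begin{equation}
    \label{eq:components}
    T_p=\sum_\pi\prod_{U\in\pi}t(U),
  \end{equation}
  where $\pi$ runs over the partitions of~$V$ in each of whose parts the~$r_i$
  and the~$s_j$ have the same sum.

  The group $(\Z/p\Z)^U$ acts on the tables counted by~$t(U)$ by rotating the
  lines within each block row and block column.  Suppose that $g$ fixes a
  table, and that $g$ vanishes at exactly one end of an edge of its graph.
  Then the corresponding non-zero block has constant rows or constant columns,
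  so some margin is at least~$p$.  This is impossible.  By connectivity, a
  non-zero element of a stabilizer has no zero coordinate.  Every stabilizer
  is therefore trivial or of order~$p$.  Hence $p^{|U|-1}$ divides~$t(U)$, and
  modulo $p^{|U|}$ only the tables with a non-trivial stabilizer contribute.

  The term of~$\pi$ in~\eqref{eq:components} is thus divisible by
  $p^{k+k'-|\pi|}$.  Each part contains a block column, so $|\pi|\le k'$.
  Modulo $p^{k+1}$, only the partitions with exactly one block column in each
  part remain, and there are $B(\ve r,\ve s)$ of them.

  Consider a part~$U$ with one block column and the set~$I$ of block rows.
  There are $(p-1)^{|I|}$ subgroups of order~$p$ whose generators have no zero
  coordinate.  A table fixed by such a subgroup is determined by the first row
  of each block.  For $i\in I$, this row can be any vector in~$\N^p$ with
  sum~$r_i$, since all column sums of the block are then equal to~$r_i$.
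  Therefore
  \[
    t(U)\equiv(p-1)^{|I|}\prod_{i\in I}\binom{p+r_i-1}{r_i}
    \pmod{p^{|I|+1}} .
  \]
  For $0<r<p$ we have
  $\frac rp\binom{p+r-1}{r}=\binom{p+r-1}{r-1}\equiv1\pmod p$.  This
  proves~\eqref{eq:congruence}.

  By \eqref{eq:packing} and~\eqref{eq:congruence}, the number~$T_p$ determines
  $\per M$ modulo~$p$.  Since $\per M<2^{h^2}$, it suffices to use the first
  $h^2$ primes larger than~$N$ and the Chinese remainder theorem.
\end{proof}

\section{From random parameters to permanents}
\label{s:reduction}

By the previous section, anyone who can evaluate the polynomial of one spread
chamber can compute permanents.  It remains to obtain such a polynomial from
an oracle that is wrong most of the time.  Throughout this section,
$F\in\{T,K,L\}$ is fixed, $n$ is sufficiently large, and $P$ is a prime with
$2^n<P<2^{n+1}$.

\subsection{The chamber polynomial modulo a prime}

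We call an admissible parameter~$\ve a$ \emph{good} if it is spread and every
wall form has absolute value greater than $2^{n+3}n^4$ at~$\ve a$.  We
identify $\F_P^m$ with the grid $X=\{0,\dots,P-1\}^m$.

\begin{lemma}
  \label{lemma:modular}
  Let $\ve a$ be good.  Then all parameters $\ve a+n\ve x$ with $\ve x\in X$
  are admissible and lie in the chamber of~$\ve a$.  There is a polynomial~$G$
  over~$\F_P$ of degree at most~$n^2$ such that
  \begin{align}
    G(\ve x)&=F(\ve a+n\ve x)\bmod P
      &&\text{for all $\ve x\in X$,}\label{eq:on-grid}\\
    G\bigl(n^{-1}(\ve q-\ve a)\bigr)&=F(\ve q)\bmod P
      &&\text{for all $\ve q$ that are small for $\ve a$.}\label{eq:at-small}
  \end{align}
\end{lemma}

\begin{proof}
  Let $Q$ be the chamber of~$\ve a$.  The coordinates of $n\ve x$ and of
  $n\ve x+\ve\sigma$ lie between $0$ and~$nP$.  Adding either vector changes a
  wall form by at most $m\cdot n^2\cdot nP<2^{n+3}n^4$.  Hence $\ve a+n\ve x$
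  and $\ve a+n\ve x+\ve\sigma$ lie in~$Q$.  For tables, this implies that all
  margins stay positive.  In the other two cases, adding $n\ve x$ preserves
  dominance and the root lattice condition.  So $\ve a+n\ve x$ is admissible.

  Let $\tilde G(\ve x)=F_Q(\ve a+n\ve x)$.  By Theorem~\ref{th:origin}(a), we
  have $\tilde G(\ve x)=F(\ve a+n\ve x)\in\Z$ for $\ve x\in X$.  Newton's
  interpolation formula reads
  \[
    \tilde G(\ve x)=\sum_{k_1+\dots+k_m\le n^2}
      (\Delta^{\ve k}\tilde G)(\ve0)\prod_{i=1}^m\binom{x_i}{k_i}.
  \]
  Since $n^2<P$, the finite differences are integers and no denominator is
  divisible by~$P$.  The reduction~$G$ of~$\tilde G$ modulo~$P$ is thus defined
  and satisfies~\eqref{eq:on-grid}.  As $n$ is invertible modulo~$P$,
  equation~\eqref{eq:at-small} follows from Theorem~\ref{th:origin}(b).
\end{proof}

We use two known algorithms.  The first one produces a list of candidates
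for~$G$.

\begin{theorem}[Sudan, Trevisan, and Vadhan~{\cite[Section~4]{STV}}]
  \label{th:stv}
  There are a constant~$c_0$ and a randomized algorithm with the following
  property.  Let $f\colon\F_P^m\to\F_P$ be given by an oracle, and let $G$ be a
  polynomial of degree at most~$D$ that agrees with~$f$ on at least a fraction
  $\varepsilon>c_0\sqrt{D/P}$ of all points.  Given $P$, $m$, $D$,
  and~$\varepsilon$, the algorithm outputs a list of randomized programs with
  access to~$f$.  With probability at least $1/2$, one of them has the property
  that, for every input~$\ve x$, it returns $G(\ve x)$ with probability at
  least~$2/3$.  The algorithm and the programs run in time polynomial in $m$,
  $D$, $\log P$, and~$1/\varepsilon$.
\end{theorem}

The second one protects us from the wrong candidates.  It is the interactive
proof for the permanent, with the computations of the prover reduced to $0/1$
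permanents by~\cite{Valiant}.

\begin{theorem}[Lund, Fortnow, Karloff, and Nisan~\cite{LFKN}]
  \label{th:lfkn}
  There is a randomized algorithm that, given a $0/1$ matrix~$M$ of order~$h$
  and an integer~$k$, runs in time polynomial in $h$ and~$k$ and asks for the
  permanents of $0/1$ matrices of order~$h^{O(1)}$.  If all answers are
  correct, it outputs $\per M$.  No matter how the answers are produced, with
  probability at least $1-2^{-k}$ it outputs $\per M$ or reports failure.
\end{theorem}

\subsection{Random parameters are good}

\begin{lemma}
  \label{lemma:random}
  Let $\ell\ge5n$, and let $\ve a$ be uniformly distributed
  in~$\Omega=\Omega_{n,\ell}$.
  \begin{enumerate}
  \item[(a)] The parameter~$\ve a$ is good with probability
    $1-e^{-\Omega(n)}$.
  \item[(b)] For every $\ve x\in X$, the distributions of $\ve a$ and
    $\ve a+n\ve x$ have total variation distance at most~$2^{-n}$.
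  \end{enumerate}
\end{lemma}

\begin{proof}
  First, $\Omega$ fills at least a fraction $1/(2n)$ of the cube
  $\{0,\dots,2^\ell-1\}^m$.  For tables, the $2^{n\ell}$ possible
  vectors~$\ve r$ have at most $n2^\ell$ different totals, so the
  Cauchy--Schwarz inequality gives $|\Omega|\ge2^{(2n-1)\ell}/n$.  In the other
  cases, admissibility prescribes the residue of $\lambda_1-\lambda_2$
  modulo~$n$ in terms of the other coordinates.  At the cost of a factor~$2n$,
  we can thus estimate probabilities for a uniform point of the cube.

  On the cube, a non-zero integral linear form takes any given value with
  probability at most~$2^{-\ell}$.  Hence the condition on the wall forms fails
  with probability at most
  \[
    8^n\,(2^{n+4}n^4+1)\,2^{-5n}=e^{-\Omega(n)} .
  \]

  For tables, Hoeffding's inequality shows that $r_1+\dots+r_n\ge n2^\ell/4$
  with probability $1-e^{-\Omega(n)}$.  A point of~$\Omega$ that has this
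  property and lies on no wall is spread.  In the other cases, let
  $t=2/(2^\ell-1)$.  For $i<j$,
  \[
    (t\lambda-\rho)_i-(t\lambda-\rho)_j
    =\sum_{k=i}^{j-1}\bigl(t(\lambda_k-\lambda_{k+1})-1\bigr)
  \]
  is a sum of independent variables in $[-1,1]$ with mean zero.  So
  $\|t\lambda-\rho\|<n/10$, except with probability at most $n^2e^{-n/200}$.
  For $F=L$ the same applies to $\mu$ and~$\nu$, and for $F=K$ we always have
  $\|t\mu\|\le2$.  Finally, the probability that some coordinate vanishes is at
  most $m2^{-\ell}$.  This proves~(a).

  The distance in~(b) equals the probability that $\ve a+n\ve x\notin\Omega$.
  This event requires one of the coordinates of~$\ve a$, or the margin~$s_n$,
  to be within $2n^2P$ of $0$ or~$2^\ell$.  Its probability is therefore
  $n^{O(1)}2^{n-\ell}\le2^{-n}$.
\end{proof}

\subsection{The resulting algorithm}

We can now state the complete reduction.  It never has to test whether a
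parameter is good.

\begin{algorithm}[Permanents from random parameters]\label{algo}\mbox{}\\
{\bf Input:} a $0/1$ matrix~$M$, numbers $n$, $\ell$, $\delta$, and an oracle
as in Theorem~\ref{th:main}\\
{\bf Output:} $\per M$, or failure
\begin{enumerate}
\item Find a prime~$P$ with $2^n<P<2^{n+1}$.
\item Repeat $\lceil32n/\delta\rceil$ times, with fresh random choices:
  \begin{enumerate}
  \item Draw $\ve a\in\Omega_{n,\ell}$ uniformly.
  \item Define $f(\ve x)$ as the answer of the oracle for $\ve a+n\ve x$,
    reduced modulo~$P$, or as~$0$ if this parameter is not
    in~$\Omega_{n,\ell}$.  Values of~$f$ are computed on demand and stored.
  \item Apply Theorem~\ref{th:stv} to~$f$, with $D=n^2$ and
    $\varepsilon=\delta/4$.
  \item For each program on the list, run the algorithm of
    Theorem~\ref{th:lfkn} on~$M$ with $k=3n$.  To answer its questions, reduce
    each permanent to values $F(\ve q)$ with $\ve q$ small for~$\ve a$
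    (Lemmas \ref{lemma:permanent} and~\ref{lemma:embed}).  For $F(\ve q)$, use
    the most frequent output, taken in $\{0,\dots,P-1\}$, of $20n$ runs of the
    program on $n^{-1}(\ve q-\ve a)\in\F_P^m$.
  \item If one of these verifications returns a number, output it and stop.
  \end{enumerate}
\item Report failure.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The tables that arise in step~(2d) have totals $N\le h^{O(1)}$.  We choose
  $C$ so large that $n\ge h^C$ implies $N\le n^{1/4}$ and that $n$ is large
  enough for all preceding statements.  Such a table has at most $N^2$ cells,
  so the values $F(\ve q)$ that are needed are at most $N^{2N}<P$.  They are
  thus determined by their residues modulo~$P$.

  Consider one round.  For the analysis, we fix in advance independent random
  choices of the oracle for all points, so that $f$ is a function.  Let
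  $\alpha$ be the fraction of the points $\ve x\in X$ for which $\ve a+n\ve x$
  is in~$\Omega_{n,\ell}$ and is answered correctly.  By
  Lemma~\ref{lemma:random},
  \[
    \mathbf E\bigl[\alpha\cdot\mathbf 1_{\ve a\text{ good}}\bigr]
    \ge\delta-2^{-n}-e^{-\Omega(n)}\ge\delta/2 .
  \]
  Hence, with probability at least $\delta/4$, the parameter~$\ve a$ is good
  and $\alpha\ge\delta/4$.

  In this event, $f$ agrees with the polynomial~$G$ of
  Lemma~\ref{lemma:modular} on at least a fraction
  $\delta/4>c_0\sqrt{n^2/P}$ of~$\F_P^m$.  With probability at least $1/2$, the
  list contains a program for~$G$.  For this program, each vote in step~(2d) is
  wrong with probability at most~$e^{-n}$, and there are $n^{O(1)}$ votes.  So
  with probability at least $1/2$, all the values $F(\ve q)$ are correct,
  by~\eqref{eq:at-small}, and the verification returns $\per M$.  A round thus
  returns a number with probability at least $\delta/16$, and all rounds fail
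  with probability at most~$e^{-2n}$.

  The total number of verifications is $(n/\delta)^{O(1)}=2^{O(\sqrt n)}$.
  Whether or not $\ve a$ is good, each of them returns a wrong number with
  probability at most~$2^{-3n}$.  Steps (1) and~(2a) are carried out by
  rejection sampling, in which each trial succeeds with probability
  $\Omega(1/n)$.  Cutting them off after $O(n^2)$ trials adds at most $2^{-2n}$
  to the failure probability.  Altogether, the probability of not obtaining
  $\per M$ is at most~$2^{-n}$, and the running time is polynomial in $n$,
  $\ell$, and~$1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:every-chamber}]
  Consider the points of~$Q_n$ that satisfy the inequalities of
  Definition~\ref{def:spread} without being rescaled.  They form a non-empty
  set defined by strict linear inequalities, each of encoding
  length~$n^{O(1)}$.  This set contains a rational point of encoding
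  length~$n^{O(1)}$, regardless of the number of inequalities
  \cite[Chapter~10]{Schrijver}.  We clear its denominators and multiply it
  by~$2^{n+4}n^5$.  The result is a good parameter $\ve a\in Q_n$ of polynomial
  encoding length.

  We take $\ve a$, $P$, and the circuit for a sufficient polynomial bit length
  as advice.  By Lemma~\ref{lemma:modular}, the circuit computes $G$ at every
  point of~$X=\F_P^m$.  By~\eqref{eq:at-small} and Lemmas \ref{lemma:embed}
  and~\ref{lemma:permanent}, we can then compute the permanent of every $0/1$
  matrix of order at most $n^{1/C}$ in deterministic polynomial time.
\end{proof}

\begin{remark}
  The method has limits.  It needs parameters with a number of bits at least
  linear in~$n$, so that a grid fits between the walls; it says nothing about
  random margins of polynomial magnitude.  It needs small parameters to be
  hard, so it does not cover random tables with a fixed number of rows, or
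  random knapsack problems.  Finally, it uses the terms of lower degree of the
  chamber polynomial, and so it gives no result about volumes.  We leave these
  cases open.
\end{remark}

\end{document}
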